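\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}

\title{All regular polycirculants of large valence are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$k$-circulant} is a graph or digraph with a semiregular automorphism that has $k$ vertex-orbits. Bonvicini, Pisanski and \v Zitnik conjectured that the only non-hamiltonian connected regular $2$-circulant graphs are $K_2$ and one family of generalized Petersen graphs. We show that the exceptions are confined to bounded valence for every number of orbits: there is an absolute constant $C$ such that every connected regular $k$-circulant of valence at least $(2k)^C$ is hamiltonian. The bound does not depend on the order, vertex-transitivity is not assumed, and a bound at least linear in $k$ is necessary. The result also holds for digraphs. In particular, non-hamiltonian connected circulant digraphs have bounded outdegree, which answers a question of Locke and Witte for all large outdegrees. We deduce these statements from a necessary and sufficient condition for hamiltonicity that does not require regularity.

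\medskip
\noindent
\textbf{Math Subj Class (2020)}: 05C45, 05C25, 05C20, 05C70, 05E18.
\end{abstract}

\section{Introduction}

Since Alspach's work on generalized Petersen graphs \cite{Al}, Hamilton cycles in graphs with a cyclic symmetry have mostly been constructed one family at a time. In this paper we give a single construction that works for any number of orbits, provided that the valence is large compared with that number.

A \emph{$k$-circulant} is a graph or digraph that has an automorphism with exactly $k$ vertex-orbits, all of the same size $m$. When $k$ is not specified, one speaks of a \emph{polycirculant}. We do not make regularity a part of the definition. Precise conventions are collected in Section~\ref{sec:properties}.

For $k=1$ we obtain the circulants. Connected circulant graphs of order at least $3$ are hamiltonian, see \cite{Ma83}. For $k=2$ we obtain the bicirculants, and here exceptions appear: Alspach \cite{Al} showed that the non-hamiltonian generalized Petersen graphs are precisely the graphs $G(m,2)$ with $m\equiv5\pmod 6$. Bonvicini, Pisanski and \v Zitnik \cite{BPZ1} proposed that nothing else goes wrong.

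\begin{conjecture}[\cite{BPZ1}]\label{conj:BPZ}
Apart from $K_2$ and the graphs $G(m,2)$ with $m\equiv 5\pmod 6$, all connected regular bicirculant graphs are hamiltonian.
\end{conjecture}

They verified this for the generalized rose window graphs \cite{BPZ1}, and later for bicirculants with at most two spokes at each vertex and for $m$ with at most three prime divisors \cite{BPZ2}. Chen, Ou, Qin, Xia and Yuan \cite{COQXY} settled the case of Cayley graphs and digraphs on generalized dihedral groups, completing work begun in \cite{AZ,ACD}. For larger $k$ there are results on special quotients, such as trees with loops \cite{BGS}, but we are not aware of any $k\ge3$ for which the regular $k$-circulants of large valence were known to be hamiltonian. Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $k\ge1$, every connected regular $k$-circulant graph or digraph of valence at least $(2k)^C$ is hamiltonian.
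\end{theorem}

There is no condition on $m$, and the orbits need not be related by any further symmetry. The valence has to grow at least linearly with $k$, even when $m$ is large (Proposition~\ref{pro:lower}). The constant $C$ is effective but large, so the theorem says nothing about small valences. In particular, it proves Conjecture~\ref{conj:BPZ} only above a fixed valence.

For digraphs the theorem is already of interest when $k=1$. Rankin \cite{Ra} determined the hamiltonian circulant digraphs of outdegree $2$. Locke and Witte \cite{LW} found infinitely many connected non-hamiltonian ones of outdegree $3$, and asked whether there are any of outdegree at least $4$. By Theorem~\ref{th:main}, there are none above some absolute bound.

The theorem also bears on the Lov\'asz conjecture on Hamilton paths and cycles in vertex-transitive graphs. That conjecture is known for large graphs of order $n$ and valence linear in $n$ \cite{CHM}, and for large Cayley graphs of valence at least $n^{1-c}$ \cite{BDMP}; see also \cite{BJ}. In those results the valence grows with the order. Theorem~\ref{th:main} gives a valence bound that is independent of the order for all groups with a cyclic subgroup of index $k$, and for all vertex-transitive graphs of order $kp$ with $p>k$ prime.

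Regularity is used only at one point, and we prove a more general statement. Number the orbits of a $k$-circulant $X$ from $1$ to $k$. A \emph{cycle cover} is a permutation $\tau$ of $\{1,\dots,k\}$ such that, for each $i$, some arc leads from orbit $i$ to orbit $\tau(i)$. Its \emph{width} is the largest $n$ such that, for each $i$, the vertices of orbit $i$ have at least $n$ out-neighbours in orbit $\tau(i)$. Let $X^*$ be the spanning subdigraph that keeps the arcs from orbit $i$ to orbit $j$ exactly when some cycle cover maps $i$ to $j$.

\begin{theorem}\label{th:criterion}
There is an absolute constant $C_0$ with the following property. A $k$-circulant $X$ that has a cycle cover of width at least $(2k)^{C_0}$ is hamiltonian if and only if $X^*$ is connected.
\end{theorem}

Section~\ref{sec:properties} contains the definitions and the tools that we need. In Section~\ref{sec:mixing} we construct a mixing device on an interval of integers. Section~\ref{sec:hamilton} contains the proofs of both theorems, and Section~\ref{sec:remarks} gives consequences and the lower bound.

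Here is an outline of the proof. After a change of the generator of $\ZZ_m$, the voltages along a wide cycle cover are spread densely around $\ZZ_m$. We can then choose a spanning union of directed cycles that wind around $\ZZ_m$ in short steps. In a small part of $\ZZ_m$ we reroute these cycles through a mixing device, which can merge all cycles that pass through the same coset of a certain subgroup. In the remaining part we switch along a sparse family of alternating cycles, and this connects the different cosets.

Some ingredients have well-known antecedents. Switching along alternating cycles goes back to Rankin \cite{Ra}, and merging cycles by changing transitions to Kotzig \cite{Ko}. Exchanges of intervals occur in the study of circulant digraphs and Haar graphs \cite{CW,COQXY}. Networks of two-way switches have been used for embedding problems in pseudorandom graphs \cite{HMMP}. What we add is a switch that exists in every sufficiently dense set of voltages, and a way to place such switches without losing any vertex.

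\section{Polycirculants and their properties}
\label{sec:properties}

All digraphs are finite and have no loops or multiple arcs, except for auxiliary digraphs where this is clear from the definition. A graph is identified with the digraph that has both orientations of each edge; on at least three vertices this does not affect hamiltonicity. A digraph is \emph{connected} if its underlying graph is. It is \emph{regular of valence $d$} if all indegrees and outdegrees equal $d$.

A $k$-circulant $X$ is described by sets $S_{ij}\subseteq\ZZ_m$, $1\le i,j\le k$, with $0\notin S_{ii}$. Its vertex set is $\ZZ_m\times\{1,\dots,k\}$ and its arcs are
$$(x,i)\to(x+s,j),\qquad x\in\ZZ_m,\ s\in S_{ij}.$$
We call $x$ the \emph{coordinate} of $(x,i)$, and write $z+t$ for the vertex obtained by adding $t$ to the coordinate of $z$. Multiplying all the sets $S_{ij}$ by a unit of $\ZZ_m$ gives an isomorphic digraph. We may also shift the coordinates of each orbit separately.

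\begin{proposition}\label{pro:cover}
Let $X$ be a $k$-circulant.
\begin{enumerate}[(a)]
\item Every Hamilton cycle of $X$ is contained in $X^*$.
\item If $X$ is regular of valence $d\ge1$, then $X^*=X$, and $X$ has a cycle cover of width at least $d/k^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By K\H onig's theorem, a non-negative integer matrix with constant line sums is a sum of permutation matrices. For (a), apply this to the matrix that counts the arcs of the Hamilton cycle from orbit $i$ to orbit $j$; its line sums are $m$. Applying it to the matrix $(|S_{ij}|)$ gives $X^*=X$ in (b).

Now let $U$ be a set of orbits, and let $U'$ be the set of all $j$ such that $|S_{ij}|\ge d/k^2$ for some $i\in U$. Counting the arcs that leave $U$ gives $d|U|<d|U'|+d$. Thus $|U'|\ge|U|$, and Hall's theorem gives the cycle cover.
\end{proof}

An \emph{interval of length $\ell$} in $\ZZ_m$ is the set of elements in a closed arc of length $\ell$ of the circle $\mathbb R/m\ZZ$. The next lemma is a routine second moment computation, which is carried out in Appendix~\ref{appendix}.

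\begin{lemma}\label{lem:spread}
There is an absolute constant $C_1$ with the following property. Let $0<\theta<1$, and let $S_1,\dots,S_k\subseteq\ZZ_m$ each have at least $(2k/\theta)^{C_1}$ elements. Then there is a unit $r$ of $\ZZ_m$ such that each set $rS_i$ meets every interval of length $\theta m$.
\end{lemma}

We also need a substitute for a Hamilton cycle in a Cayley digraph of a cyclic group.

\begin{lemma}\label{lem:twofamilies}
Let $\emptyset\ne U\subseteq\ZZ_\gamma$. There is a multiset of arcs $\alpha\to\alpha+u$, with $\alpha\in\ZZ_\gamma$ and $u\in U$, that forms a non-empty spanning closed walk in each coset of $\langle U\rangle$, and that splits into two families, each a vertex-disjoint union of directed cycles (loops are allowed).
\end{lemma}

\begin{proof}
Each coset has a directed Hamilton path with steps in $U$ \cite{HS}. Indeed, for $u\in U$ we can traverse the cosets of $\langle U\setminus\{u\}\rangle$ one after another by induction, passing from one to the next by $u$. Close this path by a shortest non-empty walk from its last vertex to its first. In the resulting multiset, each vertex has equal indegree and outdegree, either $1$ or $2$. Add a dummy loop at each vertex of outdegree $1$, split the arcs into two permutations by K\H onig's theorem, and discard the dummy loops.
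\end{proof}

\begin{theorem}[Haxell \cite{Ha}]\label{th:haxell}
Let the vertices of a graph of maximum degree at most $\Delta\ge1$ be partitioned into classes of size at least $2\Delta$. Then some independent set contains one vertex from each class.
\end{theorem}

\section{Mixing an interval}
\label{sec:mixing}

This section concerns integers only. Put $\varepsilon=10^{-17}$, let $v$ be an integer with $\eta:=\varepsilon v\ge1$, and let $I=\{0,\dots,v-1\}$. The elements of $I$ are called \emph{positions}. Let $T_1,\dots,T_\ell$ be sets of integers in $[-v/10,v/10]$, each of which contains $0$ and meets every closed subinterval of $[-v/10,v/10]$ of length $\eta$. Put $T=T_1\cup\dots\cup T_\ell$ and $g=\gcd T$. The elements of $T$ are called \emph{steps}. Note that $g\le\eta$.

A \emph{round} is a permutation $\omega$ of $I$ such that, for some $j$, we have $\omega(x)-x\in T_j$ for all $x\in I$. The basic example is a \emph{rotation}: given $p,q>0$ with $p,-q\in T_j$, and an interval of $p+q$ positions, add $p$ to the first $q$ of them, subtract $q$ from the last $p$ of them, and fix all other positions.

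A \emph{stage of length $n$} consists of a permutation $\omega$ of $I$ and a set $M$ of disjoint pairs of positions, subject to the following condition: for every $M'\subseteq M$, the permutation obtained by first transposing the pairs in $M'$ and then applying $\omega$ is a product of $n$ rounds. A single round is a stage of length $1$ with $M=\emptyset$. A \emph{schedule} is a sequence of stages, and its length is the sum of their lengths.

Given a schedule, we place a \emph{token} on each position and move the tokens by the successive permutations $\omega$, without any transpositions. Two tokens are \emph{linked} if, at the beginning of some stage, they occupy a pair of that stage. Each token stays in its residue class modulo $g$, and linked tokens lie in the same class. Our aim is a short schedule in which each class is connected by links.

\begin{lemma}\label{lem:move}
Let $100\eta\le w\le10^{-8}v$, let $J$ be an interval of at most $w$ positions, and let $t\in T_j$. Assume that $J$ and $J+t$ lie in $I$, at distance at least $3w$ from its ends.
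\begin{enumerate}[(a)]
\item Some round translates $J$ by $t$ and fixes every position at distance more than $2w$ from the smallest interval containing $J\cup(J+t)$.
\item If $10w\le|t|\le v/20$, then some round with steps in $T_j$ translates $J$ by $t$ and fixes every position at distance more than $w$ from $J\cup(J+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t>0$, choose $-q\in T_j$ with $w\le q\le2w$, and rotate the interval of $t+q$ positions that begins at the first element of $J$. The case $t<0$ is symmetric, and the case $t=0$ is trivial.

(b) Choose $t',t''\in T_j$ such that $p=t+t'$ and $q=-(t+t'')$ lie in $(0,2\eta]$. Extend $J$, by fewer than $4\eta$ positions, to an interval $J^*$ that is a disjoint union of intervals of $p+q$ positions. Map $y\in J^*$ to $y+t$. Map $y+t$ to $y+p$ if $y$ is among the first $q$ positions of its interval, and to $y-q$ otherwise. This permutes $J^*\cup(J^*+t)$ using the steps $t,t',t''$.
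\end{proof}

In general no single round can be altered by a transposition, because $T$ may have no relation of the form $a+b=c+d$ apart from the trivial ones. Commutativity does provide alterations by a $4$-cycle and by a $3$-cycle, and we combine these two.

\begin{lemma}\label{lem:link}
Let $100\eta\le w\le10^{-8}v$. There are integers $\lambda\in[800w,1000w]$ and $\kappa\in[0,3\cdot10^5w]$ with the following property. For every interval $J$ of at most $w$ positions, at distance at least $2\cdot10^6w$ from the ends of $I$, there is a stage of length $5$ with pairs $\{x,x+\lambda\}$, $x\in J$, whose permutation translates both $J$ and $J+\lambda$ by $\kappa$ and fixes every position at distance more than $10^6w$ from $J$.
\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_4\in T_1$ with $|s_i-10^{6-i}w|\le w$, and write $(a_1,a_2,a_3,a_4)$ for $\sum a_is_i$. If the integers $a_i$ are not all zero and $|a_i|\le4$, this sum has absolute value at least $50w$. We follow four translates of $J$, called \emph{slots}, through five rounds. The table gives their offsets from $J$.
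$$
\begin{array}{c|cccc}
\text{time}&\text{slot 1}&\text{slot 2}&\text{slot 3}&\text{slot 4}\\ \hline
0&(0,0,0,0)&(1,-1,0,0)&(1,-1,1,-1)&(0,0,1,-1)\\
1&(1,0,0,0)&(1,-1,1,0)&(1,0,1,-1)&(0,0,1,0)\\
2&(2,0,0,0)&(1,0,1,0)&(1,0,2,-1)&(0,0,2,0)\\
3&(2,0,1,0)&(1,1,1,0)&(1,0,2,0)&(0,0,3,0)\\
4&(2,0,2,0)&(2,1,1,0)&(1,1,2,0)&(1,0,3,0)\\
5&(2,0,2,1)&&&(2,0,3,0)
\end{array}
$$
Each entry below the first row is obtained from the one above it by adding some $s_i$. All the vectors in the table are distinct, so any two of the corresponding intervals are at least $49w$ apart. For each passage from one row to the next, the rounds given by Lemma~\ref{lem:move}(b) therefore have disjoint supports and combine into one round. Let $\omega$ be the product of these five rounds. It translates slots $1$ and $4$ by $\kappa=2s_1+2s_3+s_4$. At time $0$ these slots are $J$ and $J+\lambda$, where $\lambda=s_3-s_4$.

Fix $x\in J$ and consider the four positions that correspond to $x$ in the four slots. In the first round they use the steps $s_1,s_3,s_2,s_4$. If they use $s_3,s_2,s_4,s_1$ instead, they reach the same four positions, and slots $1,2,3,4$ then hold the original contents of slots $2,3,4,1$. In the fourth round the positions in slots $1,2,3$ use the steps $s_3,s_1,s_2$. If they use $s_2,s_3,s_1$ instead, they arrive in slots $2,3,1$, respectively.

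If we make both alterations, then at time $4$ the slots hold the original contents of slots $4,2,3,1$. The effect is thus to precede $\omega$ by the transposition of $x$ and $x+\lambda$. The alterations for different $x\in J$ involve different positions, so they can be made independently.
\end{proof}

\begin{proposition}\label{pro:mix}{\bf The mixing construction.}
There is a schedule of length at most $13|T|^2+10^{17}$ in which any two tokens in the same residue class modulo $g$ are joined by a chain of links.
\end{proposition}

\begin{proof}
Put $w=10^{-8}v$ and $w'=10^{-7}w=100\eta$.

\medskip\noindent
\textbf{Step 1: a connected core.}
Take an interval of $\lfloor w\rfloor$ positions that begins within $\eta$ of $v/4$, and call its tokens the \emph{core}. In this step the core is only ever moved by translations. For each pair of steps $t\ge t'$ such that $e=t+t'$ satisfies $|e|\le2\eta$, we perform the following four operations, where $J$ denotes the current position of the core.
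\begin{enumerate}[(i)]
\item Apply Lemma~\ref{lem:link}, with parameter $w$, to $J$. Each core token is linked to a \emph{partner}. The core moves to $J+\kappa$ and the partners move to $J+\kappa+\lambda$.
\item Translate the partners by $t$ and then by $t'$, using Lemma~\ref{lem:move}(a). Since $t\ge-\eta$ and $\lambda\ge800w$, this does not disturb the core.
\item Apply Lemma~\ref{lem:link} to $J+\kappa$. If $x$ and $x-e$ lie in $J$, this links the core token that was at $x$ to the partner of the core token that was at $x-e$.
\item Translate the core by one step, using Lemma~\ref{lem:move}(a), so that it again begins within $\eta$ of $v/4$.
\end{enumerate}
These operations take $13$ rounds. Afterwards, any two core tokens at distance $|e|$ are joined by a chain of links.

Let $E$ be the set of all the numbers $e$ that occur. We claim that $\gcd E=g$. Let $t_1<t_2$ be consecutive elements of $T$, so that $t_2-t_1\le\eta$, and choose $t'\in T$ within $\eta$ of $-t_1$. Then $t_1+t'$ and $t_2+t'$ both lie in $E$, so $\gcd E$ divides $t_2-t_1$. As $0\in T$, the claim follows.

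If two positions $x,y$ of the core are congruent modulo $g$, then $y-x$ is a sum of terms $\pm e$ with $e\in E$. Starting from $x$, add these terms one at a time. While terms of both signs remain, use a positive one in the left half of the core and a negative one in the right half. After that the partial sums move monotonically to $y$. We never leave the core, so the core tokens in each residue class are joined by chains of links.

\medskip\noindent
\textbf{Step 2: the other tokens.}
Call a token \emph{red} if it belongs to the core or is joined to a core token by a chain of the links made so far. Suppose that all the tokens on an interval $R$ of at least $w-1$ positions are red, as is the case after Step 1. We show how to enlarge $R$.

Let $f-1$ be the last position of $R$, and assume that $f<v$. Choose $p,-q\in T_1$ with $w'/2\le p\le w'$ and $|q-w/2|\le\eta$. Put $f'=\min(f+p,v)$ and rotate the interval $[f'-p-q,f')$. Its first $q$ positions lie in $R$, and its last $p$ positions move to $J=[f'-p-q,f'-q)$. So all the tokens on $R\cup[f,f')$ are now red, except possibly those on $J$. The interval $J$ lies in $R$, at distance at least $w/3$ from the ends of $R$.

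Apply Lemma~\ref{lem:link}, with parameter $w'$, to $J$. This stage moves only positions of $R$, and it links each token on $J$ to a red token. Hence all the tokens on $R\cup[f,f')$ are red.

In six rounds we have extended $R$ to the right by at least $w'/2$ positions, or up to the end of $I$. The mirror image of the rotation lets us extend $R$ to the left in the same way. After at most $10^{17}$ rounds all tokens are red. Since links respect the residue classes modulo $g$, the assertion follows from Step 1.
\end{proof}

\section{Hamilton cycles in polycirculants}
\label{sec:hamilton}

Throughout this section, $X$ is a connected $k$-circulant with $X^*=X$, and $\tau$ is a cycle cover of width at least $(2k)^{C_0}$. We put
$$N=10^{36}k^2,\qquad K=100N,\qquad L=\frac{m}{1000kK},\qquad \delta=\frac{L}{10k^2},\qquad\theta=(2k)^{-C_2}.$$
Here $C_2$ is a sufficiently large absolute constant, and $C_0$ is sufficiently large in terms of $C_1$ and $C_2$. Thus $\theta m$ is negligible in comparison with $\delta$ and with $\varepsilon m/K$. The strongest requirement on $\theta$ appears in the proof of Proposition~\ref{pro:connect}.

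Apply Lemma~\ref{lem:spread} with $\theta/(100k^4K^2)$ in place of $\theta$. We may then assume that
\begin{equation}\label{eq:dense}
\text{each } S_{i,\tau(i)}\text{ has at least }40k^4K^2\text{ elements in every interval of length }\theta m.
\end{equation}

\medskip\noindent
\textbf{The base permutation.}
The cycles of $\tau$ are called \emph{rings}. We choose $b_i\in S_{i,\tau(i)}$ and define the permutation $\pi(x,i)=(x+b_i,\tau(i))$. Fix an element $u_{ij}$ in each non-empty set $S_{ij}$. We require the following.
\begin{enumerate}[(P1)]
\item For each ring $R$, the sum $\sum_{i\in R}b_i$ is represented by an integer $v=v_R$ within $\theta m$ of $m/(K+\frac12)$.
\item We have $\pi^n(0,i)\ne(u_{ij},j)$ whenever $S_{ij}\neq\emptyset$ and $|n|\le2kK+1$.
\end{enumerate}
For $n=0$, condition (P2) holds because $X$ has no loops. For $n\ne0$ it forbids one linear equation in the $b$'s, whose coefficients are not all zero and have absolute value at most $2kK+1$. Such an equation excludes at most $2kK+1$ values of the last variable that occurs in it. We choose $b_1,\dots,b_k$ in turn. At most $18k^4K^2$ values are excluded each time, so \eqref{eq:dense} allows us to satisfy both conditions.

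We now shift the coordinates so that, for each ring $R=(i_1,\dots,i_\ell)$, the permutation $\pi$ maps $(x,i_a)$ to $(x,i_{a+1})$ for $a<\ell$, and maps $(x,i_\ell)$ to $(x+v,i_1)$. When we compare coordinates, we regard them as integers in $[0,m)$.

\medskip\noindent
\textbf{The auxiliary digraph.}
Let $D$ be the digraph on the vertices of $X$ with an arc $z\Rightarrow z'$ whenever $z\to\pi(z')$ is an arc of $X$. It has a loop at every vertex and is invariant under translations. If $\psi$ is a permutation with $z\Rightarrow\psi(z)$ for all $z$, then the cycles of $\pi\psi$ are directed cycles of $X$. So we look for $\psi$ such that $\pi\psi$ has only one cycle.

An arc $z\Rightarrow z'$ is \emph{degenerate} if $z'=\pi^n(z)$ for some $n$ with $|n|\le2kK$, and \emph{proper} otherwise. Let $D'$ be the spanning subdigraph formed by the proper arcs. A \emph{type} is a triple $(j,j',u)$ such that the arcs $(x,j)\Rightarrow(x+u,j')$ are proper.

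Let $\bar D$ be the digraph on $\{1,\dots,k\}$ that has an arc from $j$ to $j'$ when $S_{j,\tau(j')}\neq\emptyset$. By (P2), every arc of $\bar D$ comes from some type. Since $X^*=X$, every arc of $\bar D$ lies on a cycle of $\tau^{-1}\rho$ for some cycle cover $\rho$. Hence the components of $\bar D$ are strongly connected.

Let $\Sigma_j$ consist of $0$ and all $u$ such that $(j,j,u)$ is a type. This set is obtained from $S_{j,\tau(j)}-b_j$, taken in the original coordinates, by removing at most $4kK$ multiples of $v$. By \eqref{eq:dense}, it has at least two elements in every interval of length $\theta m$.

\medskip\noindent
\textbf{Blocks.}
For each orbit $i$ choose distinct integers $p_i,q_i\in[L,L+\theta m]$ with $p_i,-q_i\in\Sigma_i$, and put $\gamma_i=\gcd(p_i,q_i)$. Then $\gamma_i\le|p_i-q_i|\le\theta m$. Choose a set $T_i$ of at most $1/\varepsilon$ integers in $[-v/10,v/10]$ that represent elements of $\Sigma_i$, such that $T_i$ contains $0,p_i,-q_i$ and meets every closed subinterval of length $\varepsilon v$. For a ring $R$ put
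$$g_R=\gcd\bigcup_{i\in R}T_i,\qquad h_R=\gcd(g_R,v,m).$$
A \emph{block} is the set of all vertices of a ring $R$ whose coordinates lie in a given residue class modulo $h_R$. Blocks are invariant under $\pi$, so the two ends of a degenerate arc lie in the same block. Also, $h_R$ divides $\gamma_i$ for $i\in R$.

\medskip\noindent
\textbf{Laps and tracks.}
Consider a ring $R=(i_1,\dots,i_\ell)$. For $0\le x<v$, we call $(x,i_1)$ \emph{entrance $x$} and $(Nv+x,i_1)$ \emph{exit $x$}. The vertices with coordinates in $[0,Nv)$ will carry the mixing construction. The others are divided into \emph{laps}: for $0\le\sigma<v$, lap $\sigma$ consists of the vertices $(x,i)$ with $i\in R$, $Nv\le x<m$ and $x\equiv\sigma\pmod v$.

Write $m=Kv+r$; by (P1) we have $v/3<r<2v/3$. The permutation $\pi$ runs along lap $\sigma$, starting at exit $\sigma$, and then arrives at
\begin{equation}\label{eq:lap}
\text{entrance }\sigma+v-r\ \text{ if }\sigma<r,\qquad\text{entrance }\sigma-r\ \text{ if }\sigma\ge r.
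\end{equation}
A lap has at most $2kK$ vertices, so no proper arc has both ends on the same lap.

Lap $\sigma$ is \emph{reserved} if $\sigma<v/100$ or $\sigma>99v/100$, and \emph{ordinary} if $v/50<\sigma\le99v/100$. On the laps of neither kind we place, for each $i\in R$, a \emph{track} $H_i$. This is an interval of $2(p_i+q_i)$ vertices of orbit $i$. Since $2k(p_i+q_i)\le5kL\le v/150$, we can arrange that all the track vertices lie on different laps.

Each track is divided into two \emph{halves}, which are intervals of $p_i+q_i$ vertices. For $\alpha\in\ZZ_{\gamma_i}$, \emph{lane $\alpha$} consists of the vertices of $H_i$ whose coordinate is congruent to $\alpha$ modulo $\gamma_i$. Each lane lies in one block, and each block of $R$ contains a lane of $H_i$. The rotation of a half with steps $p_i,-q_i$ is addition of $p_i$ modulo $p_i+q_i$. Therefore the vertices of a lane in one half form a directed cycle of $D$.

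\medskip

We say that a set of arcs of $D$ \emph{connects the blocks} if it forms a connected graph when each block is contracted to a single vertex. The first of our two remaining constructions shows that it is enough to connect the blocks in a sparse way.

\begin{proposition}\label{pro:merge}{\bf The merging construction.}
Let $\mathcal C$ be a family of disjoint directed cycles of $D$ whose vertices lie on pairwise different laps, none of them reserved. If the arcs of $\mathcal C$ connect the blocks, then $X$ is hamiltonian.
\end{proposition}

\begin{proof}
For each ring $R$, apply Proposition~\ref{pro:mix} to the sets $T_i$, $i\in R$. The resulting schedule has length at most $13(k/\varepsilon)^2+10^{17}\le N$, and we extend it to length $N$ by identity rounds.

Select a subset $M'$ of the pairs in each stage. This gives $N$ rounds $\omega_0,\dots,\omega_{N-1}$ for the ring. For each $t$ choose $i\in R$ such that the steps of $\omega_t$ lie in $T_i$, and put
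$$\psi(tv+x,i)=(tv+\omega_t(x),i),\qquad 0\le x<v.$$
Let $\psi$ map each vertex of a cycle in $\mathcal C$ to its successor, and let it fix all remaining vertices. Then $z\Rightarrow\psi(z)$ for all $z$. Following $\pi\psi$ from $(tv+x,i_1)$ once around the ring leads to $((t+1)v+\omega_t(x),i_1)$. We therefore identify position $x$ after $t$ rounds with the vertex $(tv+x,i_1)$.

Each lap contains at most one vertex of $\mathcal C$. Hence $\pi\psi$ leads from any vertex of a lap to an entrance, changing laps at most once. In particular, every cycle of $\pi\psi$ contains an entrance.

Now make the selections, for all rings, so that $\pi\psi$ has as few cycles as possible. Consider the first-return permutation of $\pi\psi$ on the set of all positions at the beginnings and ends of stages. It has the same number of cycles as $\pi\psi$. Changing the selection of one pair multiplies it by the transposition of that pair. By minimality, the two positions of each pair lie on the same cycle.

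In a stage with permutation $\omega$, the position $\omega(x)$ is reached either from $x$ or from the position paired with $x$. It follows that all the positions occupied by a token between stages lie on one cycle, and that linked tokens give the same cycle. By Proposition~\ref{pro:mix}, all the entrances and exits of $R$ whose numbers lie in a given class modulo $g_R$ are on one cycle.

The reserved laps are unaltered. Since $g_R\le\varepsilon v$, they include laps of both kinds in \eqref{eq:lap} in every class modulo $g_R$. So the classes $\alpha$, $\alpha+v-r$ and $\alpha-r$ give the same cycle. As $\gcd(g_R,v,r)=h_R$, all the entrances and exits of a block lie on one cycle.

Finally, let $z\Rightarrow z'$ be an arc of $\mathcal C$. Then $\pi\psi$ leads from the exit that starts the lap of $z$ to the entrance that follows the lap of $z'$. The former lies in the block of $z$ and the latter in the block of $z'$, so these two blocks give the same cycle. Since $\mathcal C$ connects the blocks, all the entrances lie on one cycle, and this is a Hamilton cycle.
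\end{proof}

The cycles of $\mathcal C$ will be composed of short paths that leave a track and return to it, joined by segments of lanes. Let $z_i$ be a middle vertex of the first half of $H_i$, and let $c(i)$ be the component of $\bar D$ that contains $i$. A \emph{pass at $i$} is a directed path $P$ in $D'$ from $z_i$ to $z_i+\xi(P)$, where $\xi(P)$ is an integer with $|\xi(P)|\le\delta/2$, such that
\begin{itemize}
\item $P$ meets every orbit in $c(i)$, and
\item for each integer $t$ with $|t|\le3L$, the inner vertices of $P+t$ lie on pairwise different ordinary laps.
\end{itemize}
The two ends of a pass are allowed to coincide.

\begin{lemma}\label{lem:passes}
For each $i$ there are a non-empty set $\mathcal P_i$ of passes at $i$ and a set $\Lambda_i\subseteq\ZZ_m$ with $|\Lambda_i|\le10^6k^4K$ such that the following hold.
\begin{enumerate}[(a)]
\item Each $P\in\mathcal P_i$ has at most $4k^2+2$ inner vertices. The coordinate of each inner vertex is obtained by adding an element of $\Lambda_i$ to the coordinate of the first or of the last vertex of $P$.
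\item Let $G_i\le\ZZ_m$ be generated by the numbers $\xi(P)$, $P\in\mathcal P_i$. Then $\gamma_i\in G_i$, and the vertices $(x,i)$ and $(x',i)$ lie in the same component of $D'$ if and only if $x-x'\in G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex $z$ \emph{safe} if $z+t$ lies on an ordinary lap for all integers $t$ with $|t|\le4L$. The unsafe vertices of an orbit form at most $K$ intervals, with at most $0.06m$ vertices in total. Call two vertices \emph{close} if they belong to the same ring and the difference of their coordinates is within $\delta$ of a multiple of $v$. The vertices of an orbit that are close to a given vertex form at most $K+2$ intervals, each with at most $2\delta+1$ vertices. We use the following observation.

\begin{quote}
$(*)$ For any $j,j',u$ and any set $Z$ of at most $4k^3$ vertices, there is an interval of length $\delta$ of values $x$ for which $(x,j)$ and $(x+u,j')$ are both safe and not close to any vertex of $Z$.
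\end{quote}
Indeed, the excluded values of $x$ form at most $11k^3K$ intervals, with fewer than $m/5$ elements in total, whereas $\delta=m/(10^4k^3K)$.

\medskip\noindent
\textbf{Step 1: fixed routes.}
For each $j\in c(i)$, choose a walk without loops in $\bar D$ from $i$ to $j$ that visits all of $c(i)$, and another walk without loops from $j$ to $i$. We can take both of length at most $k^2$, and they may be trivial. Choose a type for each of their arcs.

We lift the first walk to a path $F_j$ in $D'$ that starts at $z_i$. Before each arc of the walk, insert a non-zero step from $\Sigma_l$, where $l$ is the current orbit. By $(*)$ and the density of $\Sigma_l$, we can choose this step so that both ends of the next arc are safe and not close to any previously chosen vertex other than $z_i$. Working backwards from $z_i$, we lift the second walk in the same way to a path $F'_j$ that ends at $z_i$.

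Let $Z$ be the set of vertices of all these paths, other than $z_i$. Then $|Z|\le4k^3$, which justifies the use of $(*)$. All vertices of $Z$ are safe. Two of them can be close only if they are the two ends of one of the lifted arcs, and then they lie on different laps.

\medskip\noindent
\textbf{Step 2: the passes.}
For each $j\in c(i)$ choose $A_j\subseteq\Sigma_j\setminus\{0\}$ that meets every interval of length $\delta/10$, with $|A_j|\le3\cdot10^5k^3K$. Let $(j,j',u)$ be either a type or a triple $(j,j,0)$, with $j,j'\in c(i)$. Consider the walks of the following form:
\begin{quote}
follow $F_j$; take a step $a\in A_j$, arriving at $(x,j)$; move to $(x+u,j')$; take a step $a'\in A_{j'}$; follow $F'_{j'}+\xi$.
\end{quote}
For the triple $(j,j,0)$ the middle move is omitted. We admit such a walk to $\mathcal P_i$ if $|\xi|\le\delta/2$ and the vertices $(x,j)$ and $(x+u,j')$ are safe and not close to any vertex of $Z$.

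Every admitted walk is a pass. Its inner vertices lie on different laps, because the shift by $\xi$ cannot put two vertices that are not close on the same lap, and because the ends of a proper arc lie on different laps. Since the vertices involved are safe, a further translation by at most $3L$ keeps them on ordinary laps and does not change the differences of their integer coordinates.

Every triple gives at least one pass. We choose $a$ so that $x$ is in the middle third of the interval given by $(*)$, and then choose $a'$ so that $|\xi|\le\delta/10$.

Relative to the first vertex of the pass, the vertices of $F_j$ are fixed and the vertex $(x,j)$ is determined by $j$ and $a$. Relative to the last vertex, the vertices of $F'_{j'}+\xi$ are fixed and the vertex $(x+u,j')$ is determined by $j'$ and $a'$. So at most $|Z|+2\sum_j|A_j|\le10^6k^4K$ offsets occur, which proves (a).

\medskip\noindent
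\textbf{Step 3: the group generated.}
Let $f_j,f'_j\in\ZZ_m$ be the changes of coordinate along $F_j$ and $F'_j$. For the pass described above we have, in $\ZZ_m$,
\begin{equation}\label{eq:xi}
\xi=f_j+a+u+a'+f'_{j'}.
\end{equation}
Let $u_1,u_2$ be cyclically consecutive elements of $\Sigma_j$; they are at distance at most $\theta m$. Choose $a,a'$ for the triple $(j,j,u_1)$ as in Step 2. The margins left in that choice ensure that the same $a,a'$ give an admitted walk for $(j,j,u_2)$. By \eqref{eq:xi}, $u_1-u_2\in G_i$. Since $0\in\Sigma_j$, we conclude that $\Sigma_j\subseteq G_i$ for all $j\in c(i)$. In particular $p_i$, $q_i$ and $\gamma_i$ lie in $G_i$.

Modulo $G_i$, equation \eqref{eq:xi} now reads $u\equiv-f_j-f'_{j'}$. The triple $(j,j,0)$ gives $f'_j\equiv-f_j$, so $u\equiv f_{j'}-f_j$ for every type $(j,j',u)$ with $j\in c(i)$. Thus the function $(x,j)\mapsto x-f_j+G_i$ is constant on each component of $D'$ that meets orbit $i$. This proves the ``only if'' part of (b). The converse holds because every translate of a pass lies in $D'$.
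\end{proof}

\begin{proposition}\label{pro:connect}{\bf The connecting construction.}
There is a family $\mathcal C$ that satisfies the hypotheses of Proposition~\ref{pro:merge}.
\end{proposition}

\begin{proof}
For each $i$, apply Lemma~\ref{lem:twofamilies} to the set $U_i\subseteq\ZZ_{\gamma_i}$ of the residues of the numbers $\xi(P)$, $P\in\mathcal P_i$. Assign the two families to the two halves of $H_i$. Call each arc $\alpha\to\alpha+u$ of these families a \emph{demand}, and fix for it a pass $P\in\mathcal P_i$ with $\xi(P)\equiv u\pmod{\gamma_i}$.

An \emph{option} for this demand is a translate $P+t$ that starts in lane $\alpha$, where $|t|\le\delta/2$ for the first half and $|t-p_i-q_i|\le\delta/2$ for the second half. An option starts and ends in the half assigned to its demand, and it ends in lane $\alpha+u$. Its inner vertices lie on different ordinary laps. Since $\gamma_i\le\theta m$, each demand has at least $\delta/(\theta m)-1$ options.

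\medskip\noindent
\textbf{Step 1: choosing disjoint options.}
Form a graph on the options of all the demands, for all $i$, joining two options if they have inner vertices on a common lap. In each half, at most one demand starts in a given lane and at most one ends there. Hence each track vertex is the first vertex of at most one option and the last vertex of at most one option.

By Lemma~\ref{lem:passes}(a), any vertex is therefore an inner vertex of at most $2\sum_i|\Lambda_i|$ options. So the maximum degree of our graph is at most
$$(4k^2+2)\cdot2kK\cdot2\cdot10^6k^5K\le\Delta:=10^8k^8K^2.$$
Both $\Delta$ and $m/\delta$ are bounded by fixed powers of $2k$ that do not depend on $C_2$. We may thus assume that $\delta/(\theta m)\ge2\Delta+1$. By Theorem~\ref{th:haxell}, we can select one option for each demand so that all their inner vertices lie on different laps.

Consider the part of a lane that lies in one half. Either no selected option starts or ends there, or exactly one starts and exactly one ends there. In the latter case, join the end of the incoming option to the start of the outgoing one along the directed cycle formed by this part of the lane; if the two vertices coincide, nothing is added. We obtain a family $\mathcal C$ of disjoint directed cycles of $D$, whose vertices lie on pairwise different laps that are not reserved.

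\medskip\noindent
\textbf{Step 2: the family $\mathcal C$ connects the blocks.}
Call two vertices \emph{equivalent} if their blocks are joined by a chain of arcs of $\mathcal C$, or are equal. The demands form a spanning closed walk in each coset of $\langle U_i\rangle$. So all the lanes of $H_i$ in one such coset are equivalent.

Let $(x,i)$ be any vertex and let $P\in\mathcal P_i$. If the block of $(x,i)$ contains lane $\alpha$, then the block of $(x+\xi(P),i)$ contains lane $\alpha+\xi(P)$. Thus these two vertices are equivalent. By Lemma~\ref{lem:passes}(b), any two vertices that lie in the same orbit and in the same component $\Omega$ of $D'$ are equivalent.

The orbits met by $\Omega$ form a component $c(i)$ of $\bar D$. The coordinates of the vertices of $\Omega$ in orbit $i$ form a coset of $G_i$, and $\gamma_i\in G_i$. Hence $\Omega$ contains all the lanes in some coset of $\langle U_i\rangle$. At least one selected option starts in one of these lanes. That option lies in $\Omega$ and meets every orbit of $c(i)$. Consequently all the vertices of $\Omega$ are equivalent.

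We have shown that the ends of each proper arc of $D$ are equivalent. The same is true of degenerate arcs, whose ends lie in one block. If $z\to z'$ is an arc of $X$, then $z\Rightarrow\pi^{-1}(z')$ is an arc of $D$, and $\pi^{-1}(z')$ lies in the block of $z'$. So $z$ and $z'$ are equivalent. Since $X$ is connected, all vertices are equivalent.
\end{proof}

We can now prove the two theorems stated in the introduction.

\medskip
\emph{Proof of Theorem~\ref{th:criterion}.}
If $X$ is hamiltonian, then $X^*$ is connected by Proposition~\ref{pro:cover}(a). Conversely, suppose that $X^*$ is connected. It has the same cycle covers as $X$, with the same widths, and $(X^*)^*=X^*$. Propositions~\ref{pro:merge} and~\ref{pro:connect} give a Hamilton cycle in $X^*$, and hence in $X$.
\qed

\medskip
\emph{Proof of Theorem~\ref{th:main}.}
Take $C=C_0+2$. By Proposition~\ref{pro:cover}(b), we have $X^*=X$, and there is a cycle cover of width at least $(2k)^{C}/k^2\ge(2k)^{C_0}$. The assertion follows from Theorem~\ref{th:criterion}.
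\qed

\section{Concluding remarks}
\label{sec:remarks}

We first record what Theorem~\ref{th:main} gives for vertex-transitive graphs and digraphs. Part (a) below concerns the question of Locke and Witte. It also proves, for large outdegree, the conjecture of Curran and Witte that a circulant digraph with a minimal generating set of size at least $3$ is hamiltonian \cite[Conjecture 1.5]{LW}.

\begin{corollary}
The following connected graphs and digraphs are hamiltonian:
\begin{enumerate}[(a)]
\item circulant digraphs of outdegree at least $2^C$;
\item Cayley graphs and digraphs of valence at least $(2k)^C$ on a group with a cyclic subgroup of index $k$;
\item vertex-transitive graphs and digraphs of order $kp$ and valence at least $(2k)^C$, where $p>k$ is a prime.
\end{enumerate}
\end{corollary}

\begin{proof}
In (b), the cyclic subgroup acts semiregularly with $k$ orbits, and (a) is the case $k=1$. In (c), the existence of a semiregular automorphism of order $p$ is due to Maru\v si\v c \cite{Ma81}; we recall the argument. Since $p>k$, a Sylow $p$-subgroup of the automorphism group has $k$ orbits of size $p$. The kernels of its actions on these orbits have index $p$, so they do not cover it. An element that lies in none of them acts as a $p$-cycle on each orbit.
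\end{proof}

Theorem~\ref{th:criterion} also applies to polycirculants that are far from regular. The next statement covers, for example, the cyclic covers of trees with sufficiently many loops of distinct voltages at each vertex.

\begin{corollary}
A connected $k$-circulant graph is hamiltonian if each of its orbits induces a circulant of valence at least $(2k)^{C_0}$.
\end{corollary}

\begin{proof}
The identity is a cycle cover of the required width. If there is an edge between different orbits $i$ and $j$, then the transposition $(i\ j)$ is a cycle cover. Hence $X^*=X$.
\end{proof}

The dependence on $k$ in Theorem~\ref{th:main} cannot be removed, however large the orbits are.

\begin{proposition}\label{pro:lower}
Let $d$ be a positive multiple of $4$, and let $k=2d+3$. For every $m\ge2$ there is a connected non-hamiltonian $k$-circulant graph that is regular of valence $d$ and has orbits of size $m$.
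\end{proposition}

\begin{proof}
Take two copies of $K_{d+1}$ and delete a matching of size $d/4$ from each. Join a new vertex $y$ to the $d$ ends of the deleted edges. This gives a $d$-regular graph on $k$ vertices. Assign the voltage $1\in\ZZ_m$ to one edge at $y$ and the voltage $0$ to all other edges. The distinguished edge lies on a cycle, so the derived graph is connected. Removing the $m$ vertices that lie over $y$ leaves $2m$ components, so the derived graph is not hamiltonian.
\end{proof}

Let $d(k)$ be the least integer such that all connected regular $k$-circulant graphs of valence at least $d(k)$ are hamiltonian. Theorem~\ref{th:main} shows that $d(k)$ exists and is bounded by a polynomial. We have $d(1)=2$, and Conjecture~\ref{conj:BPZ} predicts that $d(2)=4$. We do not know whether $d(k)$ grows only linearly. Our method needs many voltages between some pairs of orbits, so the small valences, and the cubic case in particular, call for different constructions.

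\appendix

\section{Proof of Lemma \ref{lem:spread}}
\label{appendix}

By passing to subsets, we may assume that all the sets $S_i$ have the same size $n\ge(2k/\theta)^{C_1}$. For a unit $r$ and an integer $h\ge1$, put
$$a_i(r,h)=\frac1n\sum_{s\in S_i}\exp(2\pi\sqrt{-1}\,hrs/m).$$
The Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} gives an absolute constant $c\ge1$ with the following property. For every integer $H\ge1$, the proportion of the elements of $rS_i$ in an interval of length $\theta m$ differs from $\theta$ by at most
$$c\Big(\frac1H+\sum_{h=1}^H\frac{|a_i(r,h)|}{h}\Big).$$
Take $H=\lceil2c/\theta\rceil$. If $rS_i$ misses some interval of length $\theta m$, then $\sum_{h\le H}|a_i(r,h)|\ge\theta/(2c)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:large}
\sum_{h=1}^H|a_i(r,h)|^2\ge\frac{\theta^2}{4c^2H}.
\end{equation}

Now choose the unit $r$ uniformly at random. If $z\in\ZZ_m$ has order $o$, then $\exp(2\pi\sqrt{-1}\,rz/m)$ is a uniformly random primitive $o$th root of unity. Its mean is $\mu(o)/\varphi(o)$, where $\mu$ and $\varphi$ are the functions of M\"obius and Euler, and this has absolute value at most $\sqrt{2/o}$.

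Put $M=n^{2/5}$. The group $\ZZ_m$ has at most $M^2$ elements of order at most $M$, and each of them has at most $h$ preimages under multiplication by $h$. So for each $s\in S_i$ there are at most $hM^2$ elements $s'\in S_i$ such that $h(s-s')$ has order at most $M$. Expanding the square, we obtain for $h\le H$ that
$$\mathbb E\,|a_i(r,h)|^2\le\frac{hM^2}{n}+\sqrt{\frac2M}\le(H+2)n^{-1/5}.$$
Hence, for some unit $r$,
$$\sum_{i=1}^k\sum_{h=1}^H|a_i(r,h)|^2\le kH(H+2)n^{-1/5}.$$
If $C_1$ is a sufficiently large absolute constant, the right-hand side is less than $\theta^2/(4c^2H)$. Then \eqref{eq:large} fails for every $i$, and the lemma follows.
\qed

\end{document}
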